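\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[Thm]{Example}

\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Ocat}{\mathscr{O}}
\newcommand{\orb}{\overline{\mathcal{O}}}
\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\bnu}{{\boldsymbol{\nu}}}
\newcommand{\gkd}{\operatorname{GKdim}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lead}{\operatorname{in}}

\begin{document}

\title[GK dimensions via Schur--Weyl duality]{Gelfand--Kirillov Dimensions of Highest Weight Modules for $\mf{sl}(n)$ and $SU(p,q)$ via Schur--Weyl Duality}
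\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L(\lambda)$ be a simple highest weight module of $\mf{sl}(n)$. Bai and Xie computed its Gelfand--Kirillov dimension by Schensted insertion. For Harish-Chandra modules of $SU(p,q)$ they deduced a combinatorial model for the dimension, a monotonicity theorem and the associated variety. We give a short proof of these results from Schur--Weyl duality and Greene's theorem. It treats regular, singular and nonintegral weights together, and uses neither Kazhdan--Lusztig theory nor primitive ideals.
\end{abstract}

\maketitle

\section{Introduction}

The Gelfand--Kirillov dimension of a module over a Lie algebra records how fast the module grows. Bai and Xie \cite{BX} showed how to read it off from the highest weight, for every simple highest weight module of $\mf{sl}(n)$ and in particular for the highest weight Harish-Chandra modules of $SU(p,q)$, $n=p+q$. Their answer is elementary, but its proof rests on deep results. The purpose of this paper is to give an elementary proof.

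We first fix notation. Put $N=\binom n2$ and $\rho=(-1,-2,\dots,-n)$. Let $L(\lambda)$ be the simple module of highest weight $\lambda$, and write $\lambda+\rho=(\lambda_1,\dots,\lambda_n)\in\C^n$. Split this sequence into subsequences according to the classes of its entries modulo $\Z$, and order each class by $a<a+1$. Schensted insertion (see \S\ref{sec:schensted}) turns each subsequence into a Young tableau, and $P(\lambda)$ denotes the collection of these tableaux. For a Young diagram or tableau $Y$, or a collection of them, let $A(Y)$ be the sum of $\binom c2$ over all its columns, where $c$ is the length of the column.

Joseph \cite{Jo} obtained the following formula for regular integral weights in 1978, in his work on primitive ideals. For general weights it is proved in \cite{BX} by combining Lusztig's formula in terms of the $\mathbf a$-function, the description of the Kazhdan--Lusztig cells of the symmetric group, Jantzen's translation principle and an equivalence of categories due to Soergel.

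\begin{Thm}[See Thm.~\ref{thm:sln}]\label{thm:A}
For every weight $\lambda$ of $\mf{sl}(n)$,
\[
\gkd L(\lambda)=N-A(P(\lambda)).
\]
\end{Thm}

Now let $G=SU(p,q)$ and $K=S(U(p)\times U(q))$, with $p,q\geq1$. Call $\lambda$ \emph{$(p,q)$-dominant} if $\lambda_i-\lambda_{i+1}\in\Z_{>0}$ for all $i\ne p$. The highest weight of a highest weight $(\mf g,K)$-module has this property, and we shall need no other. If $\lambda$ is also integral, write $\lambda_1,\dots,\lambda_p$ on black balls and $\lambda_{p+1},\dots,\lambda_n$ on white balls. Line the balls up in weakly decreasing order, with white before black in case of a tie. Then repeatedly remove a white ball together with a black ball immediately to its right, for as long as this is possible.

\begin{Thm}[See Thms.~\ref{thm:pq} and \ref{thm:balls}]\label{thm:B}
Let $\lambda$ be $(p,q)$-dominant. If $\lambda$ is not integral, then $\gkd L(\lambda)=pq$. If $\lambda$ is integral, then $P(\lambda)$ has at most two columns, the length $m$ of its second column equals the number of pairs removed, and $\gkd L(\lambda)=m(n-m)$.
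\end{Thm}

\begin{ex}
Let $(p,q)=(4,3)$ and $\lambda+\rho=(7,4,3,0,5,4,-1)$. The columns of $P(\lambda)$ are $(-1,0,3,4,7)$ and $(4,5)$. The line of balls is ${\bullet}\,{\circ}\,{\circ}\,{\bullet}\,{\bullet}\,{\bullet}\,{\circ}$, and two pairs can be removed. So $\gkd L(\lambda)=2\cdot5=10$.
\end{ex}

Let $\zeta=(1,\dots,1,0,\dots,0)$, with $p$ ones. Let $\mf p^+$ be the space of $p\times q$ matrices, viewed as the upper right block of $\mf{sl}(n)$, and let $\orb_k\subseteq\mf p^+$ consist of the matrices of rank at most $k$.

\begin{Thm}[See Thms.~\ref{thm:mono} and \ref{thm:av}]\label{thm:C}
Let $\lambda$ be $(p,q)$-dominant. If $\lambda$ is integral, then $\gkd L(\lambda+z\zeta)$ weakly decreases to $0$ as $z\in\Z$ increases, and the associated variety of $L(\lambda)$ is $\orb_m$. If $\lambda$ is not integral, the associated variety is $\mf p^+$.
\end{Thm}

These three theorems are due to Bai and Xie. For trivial infinitesimal character, the invariants had been computed for $SU(p,q)$ by Garfinkle \cite{Ga}. The method of \cite{BX}, which passes through an $\mathbf a$-function formula valid in every type, was carried over to the other classical types in \cite{BXX}. Bai, Hunziker, Xie and Zierau \cite{BHXZ} determined the associated varieties for all Hermitian types in a different way, using Harish-Chandra cells, the Springer correspondence, a count of order ideals and the translation principle.

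Our proof is specific to type $A$ and needs none of this machinery. The characters of modules in category $\Ocat$ span an $n$-th tensor power. Those of Gelfand--Kirillov dimension at most $d$ span a subspace which is stable under both sides of Schur--Weyl duality, and hence is a sum of Schur--Weyl components. One parabolic Verma module for each component decides which components occur. The leading terms of this subspace then tell us which $L(\lambda)$ have dimension at most $d$. Beyond the basic properties of Gelfand--Kirillov dimension and the first chapter of \cite{Hu}, we quote only the four classical facts listed in \S\ref{sec:schensted}.

The ingredients have been used before for other purposes. The action of translation functors on tensor space appears in \cite{BFK}. The module constructed in Lemma~\ref{lem:twist} comes from Arkhipov's twisting functor; see \cite{AS}. It is well known that these functors do not increase Gelfand--Kirillov dimension. The filtration by this dimension was related to Specht filtrations by Mazorchuk and Stroppel \cite{MS}, who use the known dimension formula, and to the decomposition of tensor powers for $\mf{sl}(2)$ by Frenkel, Stroppel and Sussan \cite{FSS}. Lemma~\ref{lem:lead} and its proof are the tensor space form of an argument of Bruns and Conca \cite[\S4]{BC} on determinantal ideals, which develops an idea of Sturmfels \cite{St}; see also Donkin \cite{Do}. Our contribution is the observation that these ingredients together prove the dimension formula. We prove all the lemmas we use.

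\section{Preliminaries on Gelfand--Kirillov dimension}

From now on $\mf g=\mf{gl}(n)$. Its centre acts by scalars on $L(\lambda)$, so this changes nothing in the theorems. Let $U_0\subseteq U_1\subseteq\cdots$ be the PBW filtration of $U=U(\mf g)$. If $M$ is a $U$-module generated by a finite-dimensional subspace $M_0$, then $\dim U_jM_0$ is a polynomial in $j$ for large $j$, and $\gkd M$ is its degree. It equals the dimension of the \emph{associated variety} of $M$, which is the support in $\mf g^*$ of the $S(\mf g)$-module $\operatorname{gr}M=\bigoplus_jU_jM_0/U_{j-1}M_0$. Neither depends on $M_0$. For a submodule $M'$ we have $\gkd M=\max\{\gkd M',\gkd M/M'\}$. See \cite[Ch.~7]{KL} for background.

\begin{Lem}\label{lem:gk}
Let $M$ be a finitely generated $U$-module with $\gkd M\le d$.
\begin{itemize}
\item[(i)] If $F$ is a finite-dimensional module, then $\gkd(M\otimes F)\le d$.
\item[(ii)] The powers of a root vector $f$ form a left Ore set in $U$. Every finitely generated $U$-submodule of the localization $M_f$ has Gelfand--Kirillov dimension at most $d$.
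\end{itemize}
\end{Lem}

\begin{proof}
(i) The space $M_0\otimes F$ generates $M\otimes F$, and $U_j(M_0\otimes F)\subseteq U_jM_0\otimes F$.

(ii) Since $(\operatorname{ad}f)^3=0$ on $\mf g$, for $u\in\mf g$ and $k\ge0$ we have
\[
f^{k+2}u=\Bigl(uf^2+(k+2)[f,u]f+\tbinom{k+2}2[f,[f,u]]\Bigr)f^k\in U_3f^k.
\]
By induction, $f^{k+2j}U_j\subseteq U_{3j}f^k$. This gives the Ore condition. Given a finite-dimensional subspace $M_1\subseteq M_f$, choose $k$ so that $f^kM_1$ lies in the image of $M$. Then $f^{k+2j}$ embeds $U_jM_1$ into $U_{3j}f^kM_1$, whose dimension is $O(j^d)$.
\end{proof}

\section{Gelfand--Kirillov dimensions and characters}

Let $\mf h$ and $\mf n^+$ consist of the diagonal and the strictly upper triangular matrices. We regard elements of $\mf h^*=\C^n$ as \emph{words} of length $n$, and write $\epsilon_1,\dots,\epsilon_n$ for the standard basis. For a word $x$ put $L_x=L(x-\rho)$. The category $\Ocat$ consists of the finitely generated weight modules that are locally $\mf n^+$-finite. They have finite length, and the simple ones are the $L_x$.

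The Weyl denominator $R=e^\rho\prod_{\gamma>0}(1-e^{-\gamma})$ is antisymmetric under $\sn$. For $M\in\Ocat$ put $[M]=R\ch M$, so that the Verma module of highest weight $x-\rho$ gives $e^x$. By \cite[\S1.16]{Hu},
\begin{equation}\label{eq:tri}
[L_x]=e^x+\sum_y c_{xy}e^y,
\end{equation}
where $y$ runs over the rearrangements of $x$ such that $x-y$ is a nonzero sum of positive roots. We need no information about the integers $c_{xy}$.

By \eqref{eq:tri} the $[L_x]$ form a basis of $\F=\bigoplus_x\C e^x$. Let $\F_d$ be the span of those $[L_x]$ with $\gkd L_x\le d$. Since $[M]$ is the sum of the classes of the composition factors of $M$,
\begin{equation}\label{eq:test}
[M]\in\F_d\iff\gkd M\le d\qquad(M\in\Ocat).
\end{equation}

Writing $e^x=v_{x_1}\otimes\dots\otimes v_{x_n}$, we identify $\F$ with the $n$-th tensor power of a vector space with basis $v_a$, $a\in\C$. The group $\sn$ permutes the factors. The matrix unit sending $v_b$ to $v_a$ acts by
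\[
E_{ab}\,e^x=\sum_{i:\,x_i=b}e^{x+(a-b)\epsilon_i}.
\]

\subsection{Translation}

\begin{Lem}\label{lem:trans}
The space $\F_d$ is stable under $E_{ab}$ whenever $a-b\in\Z$.
\end{Lem}

\begin{proof}
Grade $\F$ by \emph{content}, that is, by the multiset of letters of a word. By \eqref{eq:tri}, $\F_d$ is a graded subspace, so it is stable under each $E_{bb}$. If $\gkd L_x\le d$, then Lemma~\ref{lem:gk}(i) gives
\[
\sum_bE_{b+1,b}[L_x]=[L_x]\sum_ie^{\epsilon_i}=[L_x\otimes\C^n]\in\F_d.
\]
The nonzero summands on the left have distinct contents, so each lies in $\F_d$. Using the dual of $\C^n$ gives the same for $E_{b-1,b}$. The remaining $E_{ab}$ are iterated commutators of these operators.
\end{proof}

\subsection{Twisting}

\begin{Lem}\label{lem:twist}
The space $\F_d$ is stable under $\sn$.
\end{Lem}

\begin{proof}
Let $s$ be the reflection in a simple root $\alpha$, let $f$ be a root vector for $-\alpha$, and let $L=L_x$ satisfy $\gkd L\le d$. We must show that $s[L]\in\F_d$. The kernel of $L\to L_f$ is $L$ or $0$. In the first case $f$ is locally nilpotent on $L$, so $L$ is a sum of finite-dimensional modules for the $\mf{sl}(2)$ of $\alpha$. Then $\ch L$ is $s$-invariant and $s[L]=-[L]$.

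Suppose that $L\subseteq L_f$. Choose $h\in\mf h$ on which $\alpha$ vanishes and the other simple roots take the value $1$. By PBW, the eigenvalues of $h$ on $L$ lie in $c-\Z_{\ge0}$ for some $c\in\C$, and each eigenspace is finitely generated over $\C[f]$. So $h$ has the same eigenvalues on the weight module $L_f$, and the eigenspaces there are finitely generated over $\C[f,f^{-1}]$. In particular the weight spaces of $L_f$ are finite-dimensional. As $f$ is bijective on $L_f$, we get $(1-e^{-\alpha})\ch L_f=0$, and hence $R\ch(L_f/L)=-[L]$. Let $M$ be $L_f/L$ with the action twisted by conjugation by the permutation matrix $s$. Since $sR=-R$,
\[
R\ch M=s[L].
\]
By \eqref{eq:test}, it remains to show that $M\in\Ocat$ and $\gkd M\le d$.

We have $s\mf n^+s^{-1}=\mf u\oplus\C f$, where $\mf u$ is spanned by the root vectors of the positive roots other than $\alpha$. On $L_f/L$ these root vectors raise the eigenvalues of $h$, and $f$ is locally nilpotent. So $U(\mf u)\C[f]v$ is finite-dimensional for each $v\in L_f/L$; that is, $M$ is locally $\mf n^+$-finite. Every nonzero subquotient of $M$ therefore contains a highest weight vector. By Harish-Chandra's theorem its weight lies in $\sn x-\rho$, because $M$ has the central character of $L$. Thus the length of $M$ is at most $\sum_{y\in\sn x}\dim M_{y-\rho}<\infty$, and $M\in\Ocat$. In particular $L_f/L$ is a quotient of a finitely generated submodule of $L_f$, so $\gkd M\le d$ by Lemma~\ref{lem:gk}(ii).
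\end{proof}

\section{Gelfand--Kirillov dimensions for $\mf{sl}(n)$}

\subsection{Schensted insertion and leading words}\label{sec:schensted}

Let $I$ be a finite totally ordered set with $|I|\ge n$, and let $V$ have basis $v_a$, $a\in I$. Schensted insertion builds a tableau from a word $x\in I^n$ by inserting its letters in turn into the first row. An inserted letter displaces the leftmost strictly larger entry of the row, which is then inserted into the next row. If there is no larger entry, the letter is appended to the row. The diagram of the final tableau is the \emph{shape} of $x$.

For a Young diagram $\mu$, let $c_k(\mu)$ be the length of the $k$-th column, and put $g_k(\mu)=c_1(\mu)+\dots+c_k(\mu)$. Let $S_\mu V$ be the simple $\mf{gl}(V)$-module whose highest weight is given by the row lengths of $\mu$. We use four classical facts; see \cite[Ch.~4 and 8]{Fu} for the first three and \cite{Gr} for the last.

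\begin{itemize}
\item \emph{Schur--Weyl duality.} We have $V^{\otimes n}=\bigoplus_\mu T_\mu$, where $\mu$ runs over the diagrams with $n$ boxes and $T_\mu$ is the $S_\mu V$-isotypic component. Under the joint action of $\mf{gl}(V)$ and $\sn$, the $T_\mu$ are simple and pairwise nonisomorphic.
\item \emph{The Robinson--Schensted correspondence.} The number of words of shape $\mu$ in $I^n$ is $\dim T_\mu$. Both count pairs of a semistandard and a standard tableau of shape $\mu$.
\item \emph{Pieri's rule.} If $S_\nu V$ occurs in $S_\mu V\otimes\Lambda^lV$, then $\nu$ arises from $\mu$ by adding $l$ boxes, no two in the same row.
\item \emph{Greene's theorem.} If $x$ has shape $\mu$, then $g_k(\mu)$ is the largest total length of $k$ disjoint, possibly empty, strictly decreasing subsequences of $x$. (The case of repeated letters reduces to that of distinct letters by regarding equal letters as increasing from left to right.)
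\end{itemize}

For diagrams with $n$ boxes, write $\nu\succeq\mu$ if $g_k(\nu)\ge g_k(\mu)$ for all $k$. In that case, summation by parts with $w_k=c_k(\nu)+c_k(\mu)$ gives
\begin{equation}\label{eq:mono}
2A(\nu)-2A(\mu)=\sum_k\bigl(c_k(\nu)-c_k(\mu)\bigr)w_k
=\sum_k\bigl(g_k(\nu)-g_k(\mu)\bigr)(w_k-w_{k+1})\ge0.
\end{equation}

The \emph{leading word} of a nonzero tensor is the lexicographically largest $x$ such that $e^x=v_{x_1}\otimes\dots\otimes v_{x_n}$ occurs in it. For a subspace $Z$, let $\lead Z$ be the set of leading words of its nonzero elements. By Gaussian elimination, $|\lead Z|=\dim Z$.

\begin{Lem}[cf.\ {\cite[\S4]{BC}}]\label{lem:lead}
Every word of shape $\mu$ is the leading word of an element of $\bigoplus_{\nu\succeq\mu}T_\nu$.
\end{Lem}

\begin{proof}
For a set $\Sigma$ of diagrams, put $T_\Sigma=\bigoplus_{\nu\in\Sigma}T_\nu$, and let $X_\Sigma$ be the set of words with shape in $\Sigma$. Both $\lead T_\Sigma$ and $X_\Sigma$ have $\dim T_\Sigma$ elements, so an inclusion in either direction forces equality.

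Let $\Sigma_k=\{\nu\mid g_k(\nu)\ge g_k(\mu)\}$ and $y\in X_{\Sigma_k}$. By Greene's theorem there are disjoint sets of positions $D_1,\dots,D_k$, of total size at least $g_k(\mu)$, on each of which $y$ strictly decreases. Antisymmetrize $e^y$ over each $D_i$. The result has leading word $y$, since a nontrivial permutation within the $D_i$ lowers the first letter that it changes. Up to the order of the factors, the result lies in
\[
\Lambda^{|D_1|}V\otimes\dots\otimes\Lambda^{|D_k|}V\otimes V\otimes\dots\otimes V.
\]
By Pieri's rule, the first $k$ factors produce diagrams with at most $k$ columns and at least $g_k(\mu)$ boxes, and the other factors only add boxes. So the result lies in $T_{\Sigma_k}$. Thus $X_{\Sigma_k}\subseteq\lead T_{\Sigma_k}$, and equality holds.

For $\Sigma=\bigcap_k\Sigma_k=\{\nu\mid\nu\succeq\mu\}$ we now have $\lead T_\Sigma\subseteq\bigcap_k\lead T_{\Sigma_k}=X_\Sigma$. Again equality holds, which proves the lemma.
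\end{proof}

\subsection{The dimension formula}

\begin{Thm}\label{thm:sln}
For every $\lambda\in\mf h^*$, we have $\gkd L(\lambda)=N-A(P(\lambda))$.
\end{Thm}

\begin{proof}
Partition $\{1,\dots,n\}$ into sets $B_1,\dots,B_r$ according to the class of $\lambda_i$ modulo $\Z$. (So $r=1$ if $\lambda$ is integral.) For each $j$ choose a string $I_j=\{t_j,t_j-1,\dots,t_j-l\}$, $l\ge n$, that contains $\lambda_i$ for all $i\in B_j$, and let $V_j$ be the span of the $v_a$, $a\in I_j$. Let $X$ be the set of words $x$ with $x_i\in I_j$ whenever $i\in B_j$. It contains $\lambda+\rho$, and we order it lexicographically. The shape of $x\in X$ is the tuple $\bmu=(\mu^1,\dots,\mu^r)$ of the shapes of the subwords $x|_{B_j}$.

Let $T\subseteq\F$ be the span of the $e^x$, $x\in X$. By Schur--Weyl duality,
\[
T=\bigotimes_jV_j^{\otimes B_j}=\bigoplus_\bmu T_\bmu,\qquad T_\bmu=T_{\mu^1}\otimes\dots\otimes T_{\mu^r},
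\]
and the $T_\bmu$ are simple and pairwise nonisomorphic under the joint action of the $\mf{gl}(V_j)$ and the permutations of the $B_j$. By Lemmas~\ref{lem:trans} and \ref{lem:twist}, $T\cap\F_d$ is therefore the sum of some of the $T_\bmu$. We claim that
\begin{equation}\label{eq:main}
T\cap\F_d=\bigoplus_{N-A(\bmu)\le d}T_\bmu.
\end{equation}

It suffices to test one nonzero vector in each $T_\bmu$. For each column of each $\mu^j$, of length $c$ say, form the block $(t_j,t_j-1,\dots,t_j-c+1)$. Concatenate the blocks into a word $u$, and let $\mf q$ be the block upper triangular subalgebra with these block sizes. Since $u-\rho$ is constant on each block, it defines a one-dimensional $\mf q$-module. Put $M=U\otimes_{U(\mf q)}\C_{u-\rho}$. By PBW,
\[
\gkd M=\dim\mf g/\mf q=N-A(\bmu),\qquad [M]=e^u\prod_\gamma(1-e^{-\gamma}),
\]
where $\gamma$ runs over the positive roots within the blocks. By Vandermonde's determinant formula, $[M]$ is the tensor product, over the blocks, of the vectors $v_{t_j}\wedge v_{t_j-1}\wedge\dots\wedge v_{t_j-c+1}$. Choose $\sigma\in\sn$ with $\sigma u\in X$. Then $\sigma[M]\in T$ is a highest weight vector of weight $\mu^j$ for each $\mf{gl}(V_j)$, with respect to the ordered basis $v_{t_j},v_{t_j-1},\dots$. So it is a nonzero vector of $T_\bmu$. By Lemma~\ref{lem:twist} and \eqref{eq:test}, it lies in $\F_d$ exactly when $N-A(\bmu)\le d$. This proves \eqref{eq:main}.

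Now we compare the leading words of the two sides of \eqref{eq:main}. Let $x\in X$. Each word $y$ in \eqref{eq:tri} is a rearrangement of $x$ with $y_i\equiv x_i\pmod\Z$ for all $i$, so it lies in $X$. The first nonzero entry of $x-y$ is positive, so $y<x$. Hence the $[L_x]$, $x\in X$, form a basis of $T$, and $[L_x]$ has leading word $x$. It follows that
\[
\lead(T\cap\F_d)=\{x\in X\mid\gkd L_x\le d\}.
\]

On the other hand, let $x\in X$ have shape $\bmu$ with $N-A(\bmu)\le d$. Apply Lemma~\ref{lem:lead} to each subword $x|_{B_j}$ and take the tensor product of the resulting vectors. It has leading word $x$, since the first position where another of its words differs from $x$ is also the first such position in some $B_j$. By \eqref{eq:mono} it lies in $\bigoplus_{A(\bnu)\ge A(\bmu)}T_\bnu$, hence in the right side of \eqref{eq:main}. By the Robinson--Schensted correspondence, the number of such words $x$ is the dimension of that side, so they are all of its leading words.

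Thus for $x\in X$ of shape $\bmu$ and for every $d$, we have $\gkd L_x\le d$ if and only if $N-A(\bmu)\le d$. Taking $x=\lambda+\rho$ proves the theorem.
\end{proof}

\section{The case of $(p,q)$-dominant weights}

\begin{Thm}\label{thm:pq}
Let $\lambda$ be $(p,q)$-dominant.
\begin{itemize}
\item[(i)] If $\lambda$ is integral, then $P(\lambda)$ is one tableau with at most two columns. The length $m$ of its second column is at most $\min\{p,q\}$, and $\gkd L(\lambda)=m(n-m)$.
\item[(ii)] Otherwise $P(\lambda)$ consists of two single columns, and $\gkd L(\lambda)=pq$.
\end{itemize}
\end{Thm}

\begin{proof}
The word $\lambda+\rho$ consists of two strictly decreasing runs, of lengths $p$ and $q$. In case (i), Greene's theorem shows that the first two columns contain all $n$ boxes, and that
\begin{equation}\label{eq:lds}
n-m=\text{the largest length of a strictly decreasing subsequence of }\lambda+\rho.
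\end{equation}
In particular $n-m\ge\max\{p,q\}$. In case (ii) the runs lie in different classes modulo $\Z$, and each gives one column. Both formulas now follow from Theorem~\ref{thm:sln}, since $N-\binom k2-\binom{n-k}2=k(n-k)$.
\end{proof}

Next we turn to the line of balls described in the introduction.

\begin{Thm}\label{thm:balls}
Let $\lambda$ be integral and $(p,q)$-dominant. In whatever order adjacent white-black pairs are removed, the process stops after exactly $m$ removals.
\end{Thm}

\begin{proof}
Cut the line at any place, possibly at an end. The \emph{score} of the cut is the number of black balls to its left plus the number of white balls to its right. A set of balls gives a strictly decreasing subsequence of $\lambda+\rho$ exactly when its black balls all precede its white balls in the line. So by \eqref{eq:lds} the best score is $n-m$.

A cut through an adjacent white-black pair is never best, since moving it one step raises the score. Every other cut counts exactly one ball of the pair. Hence removing the pair lowers the best score by one. Suppose that the process stops after $m'$ removals. Then all remaining black balls precede all remaining white balls, and the best score is $n-2m'$. Thus $n-m-m'=n-2m'$, so $m'=m$.
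\end{proof}

Removing pairs from left to right gives the recursion for $m$ in \cite{BX}. Suppose that the line consists of $a_1$ white balls, then $b_1$ black balls, then $a_2$ white balls, and so on, and that $m_k$ pairs are removed from the first $2k$ runs. This leaves $a_1+\dots+a_k-m_k$ white balls at the right end of that part, so
\[
m_{k+1}=m_k+\min\{a_1+\dots+a_{k+1}-m_k,\ b_{k+1}\},\qquad m_0=0.
\]

\section{Application to $(\mf g,K)$-modules}

Every $(p,q)$-dominant weight $\lambda$ can be written as $\tilde\lambda+z\zeta$, where $\tilde\lambda$ is integral and $(p,q)$-dominant and $z=\lambda_1-\lambda_n$. Here $z=\langle\lambda+\rho,\beta^\vee\rangle$ for the maximal noncompact root $\beta=\epsilon_1-\epsilon_n$.

\begin{Thm}\label{thm:mono}
Let $\tilde\lambda$ be integral and $(p,q)$-dominant. Then $\gkd L(\tilde\lambda+z\zeta)$ is a weakly decreasing function of $z\in\Z$, and it vanishes exactly when $z>\tilde\lambda_{p+1}-\tilde\lambda_p$. For $z\notin\Z$ it equals $pq$.
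\end{Thm}

\begin{proof}
Increasing $z\in\Z$ raises the first $p$ letters by the same amount, so strictly decreasing subsequences remain strictly decreasing. By \eqref{eq:lds}, $m$ weakly decreases. So does $m(n-m)$, because $m\le n/2$. Also $m=0$ exactly when the whole word is strictly decreasing, that is, when $\tilde\lambda_p+z>\tilde\lambda_{p+1}$. Now apply Theorem~\ref{thm:pq}.
\end{proof}

\begin{Thm}\label{thm:av}
Let $\lambda$ be $(p,q)$-dominant. The associated variety of $L(\lambda)$ is $\orb_m$ if $\lambda$ is integral, and is $\orb_{\min\{p,q\}}=\mf p^+$ otherwise.
\end{Thm}

\begin{proof}
Put $\mf k=\mf{gl}(p)\oplus\mf{gl}(q)$. The simple $\mf k$-module of highest weight $\lambda$ is finite-dimensional, and $L(\lambda)$ is a quotient of the module induced from it through $\mf k+\mf p^+$. So $L(\lambda)$ has a finite-dimensional generating subspace $M_0$ that is stable under $\mf k+\mf p^+$. Each $U_jM_0$ is then stable too. Hence the annihilator of $\operatorname{gr}L(\lambda)$ in $S(\mf g)$ contains $\mf k+\mf p^+$ and is stable under $\operatorname{ad}\mf k$.

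The associated variety is therefore a closed subset of $(\mf g/(\mf k+\mf p^+))^*\cong\mf p^+$ that is stable under $GL(p)\times GL(q)$. The orbits of this group are classified by rank, so the variety is $\orb_k$ for some $0\le k\le\min\{p,q\}$. In this range $\dim\orb_k=k(n-k)$ is strictly increasing in $k$. So Theorem~\ref{thm:pq} gives $k=m$ in the integral case and $k=\min\{p,q\}$ otherwise.
\end{proof}

\end{document}
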